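\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dto}{\rightharpoondown}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Existence of profile decompositions]{Existence of profile
decompositions in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A profile decomposition writes a subsequence of a bounded sequence as a sum
of decoupled elementary concentrations and a remainder free of
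concentrations. Solimini and Tintarev obtained such decompositions in
uniformly convex and uniformly smooth spaces under Opial's condition,
together with a counterpart for $\Delta$-convergence. We give necessary and
sufficient conditions for the existence of profile decompositions, valid in
all reflexive spaces and all duals of separable spaces. In a space of finite
cotype they reduce to one inequality of Bessel type. In both theorems of
Solimini and Tintarev, uniform convexity and uniform smoothness can be
replaced by reflexivity and finite cotype. Opial's condition cannot simply be
omitted: profile decompositions may fail to exist in $L^p$, $p\ne2$, in a
uniformly convex renorming of $\ell^2$, and in a uniformly convex sequence
space with the group of shifts. Nevertheless, in every uniformly convex space
a decomposition does hold if the concentrations are added up in the dual
space.
\end{abstract}
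\maketitle

\section{Introduction.}

When a problem is invariant under a non-compact group, a bounded sequence of
approximate solutions need not have a convergent subsequence, because the
group can carry parts of it away. A profile decomposition identifies these
parts. Given a Banach space $X$ and a set $D$ of isometries of $X$, it
represents a subsequence of a bounded sequence in the form
\begin{equation}\label{eq:pd}
u_k=\sum_n g_k^{(n)}w^{(n)}+r_k,\qquad g_k^{(n)}\in D,\quad w^{(n)}\in X.
\end{equation}
The sequences $(g_k^{(n)})_k$ move away from each other, the series converges
unconditionally and uniformly in $k$, and $h_k^{-1}r_k$ tends weakly to zero
for every choice of $h_k\in D$. In applications the last property makes $r_k$
vanish in the norm of a larger space, even though the imbedding of $X$ into
that space is not compact.

For general bounded sequences in Sobolev spaces, \eqref{eq:pd} is due to
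Solimini \cite{Sol}. G\'erard \cite{Ger}, Jaffard \cite{Jaf}, and Bahouri,
Cohen and Koch \cite{BCK} proved, in various function spaces, a weaker
\emph{two-index form}, in which one subtracts $M$ terms and lets first $k$ and
then $M$ tend to infinity. Schindler and Tintarev \cite{SchT} treated abstract
Hilbert spaces. The survey \cite[Section 3]{Tsurvey} left open under what
conditions the same can be done in a Banach space.

The closest work to the present one is that of Solimini and Tintarev
\cite{ST}, which we cite with the numbering of its arXiv version; see also
the monograph \cite{Tbook}. Its two main theorems concern spaces that are both
uniformly convex and uniformly smooth. Theorem 2.6 there gives \eqref{eq:pd}
when the norm satisfies Opial's condition \cite{Opial}. Theorem 5.5 gives the
analogue for the $\Delta$-convergence of Lim \cite{Lim}, under a condition of
Opial type on the group, stated as \eqref{eq:stab} below. Later, Devillanova,
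Solimini and Tintarev \cite{DST} studied profiles in metric spaces. Okumura
\cite[Theorem 2.1]{Oku} gave a two-index decomposition in reflexive spaces,
whose remainder is shown to be small provided that the profiles are already
known to tend to zero in norm. The non-reflexive space $\dot{BV}(\R^N)$ was
treated by Adimurthi and Tintarev \cite{AT}.

\subsection*{Role of Opial's condition}

One would like \eqref{eq:pd} to hold in every uniformly convex space, with no
condition of Opial type. We show that this is false, and we determine exactly
what is needed. Opial's condition says that subtracting the weak limit from a
sequence does not increase its norm asymptotically. Applied to one profile
after another, it gives
\begin{equation}\label{eq:bessel}
\limsup_{k\to\infty}\Big\|\sum_{n=1}^M g_k^{(n)}w^{(n)}\Big\|
\le B\limsup_{k\to\infty}\|u_k\|
\end{equation}
with $B=2$. In a Hilbert space \eqref{eq:bessel} holds with $B=1$ and is
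Bessel's inequality. Unlike Opial's condition, the validity of
\eqref{eq:bessel} with some constant is unaffected by passing to an equivalent
invariant norm. We prove that in a space of finite cotype, and so in every
uniformly convex space, \eqref{eq:bessel} is necessary and sufficient for all
bounded sequences to have profile decompositions. In general there is just one
more obstruction, namely that the concentrations may span $c_0$.

Section 2 contains the definitions and the statements. Section 3 collects the
lemmas on extraction and summation of profiles. Decompositions based on weak
convergence are constructed in Section 4, and those based on
$\Delta$-convergence in Section 5. Section 6 treats uniformly convex spaces
without any further condition, and Section 7 gives the counterexamples.
Appendix A lists the results on Banach spaces that we use, and Appendix B
compares our assumption on $D$ with that of \cite{ST}. In summary, we obtain:
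\begin{itemize}
\item necessary and sufficient conditions for the existence of profile
decompositions, Theorem \ref{thm:main}, and of $\Delta$-profile
decompositions in uniformly smooth spaces, Theorem \ref{thm:uc}(c);
\item both decomposition theorems of \cite{ST} without uniform convexity or
smoothness, the first one also without reflexivity and with the optimal
modulus in its energy inequality, Theorem \ref{thm:opial};
\item examples showing that the remaining hypotheses cannot be dropped,
Theorem \ref{thm:counter};
\item decompositions valid in all uniformly convex spaces,
Theorem \ref{thm:uc}(a),(b).
\end{itemize}

\section{Basic notions and statement of results}

Banach spaces are real and non-zero; a complex space is regarded as a real
one. Throughout the paper
\[
X=Z^*,\qquad\text{where $Z$ is reflexive or separable.}
\]
Convergence in the topology $\sigma(X,Z)$ is denoted by $\wto$ and is called
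weak convergence. For reflexive $X$ this is the usual meaning of the term. In
both cases bounded sequences have weakly convergent subsequences and the norm
is weakly lower semicontinuous. We write $x_k\dto x$
(\emph{$\Delta$-convergence}) if $\|x_k-x\|\le\|x_k-y\|+o(1)$ for every
$y\in X$. Such a limit need not be unique. For a bounded sequence $u=(u_k)$ we
put
\[
\nn{u}=\limsup_{k\to\infty}\|u_k\|.
\]
After a passage to a subsequence, this notation refers to the subsequence.

Let $D\ni I$ be a set of bijective linear isometries of $X$ that are adjoints
of operators on $Z$. For such an isometry $g$, let $g^\#$ be the isometry of
$Z$ with $\langle g^\#\phi,gx\rangle=\langle\phi,x\rangle$, and let
$D^\#=\{g^\#:g\in D\}$. A sequence $g=(g_k)\subset D$ will be called a
\emph{gauge}, and a sequence $gw=(g_kw)$, $w\in X$, an \emph{elementary
concentration}. A sequence $u$ \emph{has the profile $w$ along $g$} if
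$g_k^{-1}u_k\wto w$.

\begin{defn}
Let $g,h$ be gauges and $a_k=g_k^{-1}h_k$. The gauges are \emph{decoupled} if
$a_kx\wto0$ for all $x\in X$. They are \emph{equivalent} if $(a_k)$ and
$(a_k^{-1})$ converge strongly (that is, pointwise in norm) on $X$, and
$(a_k^\#)$ and $((a_k^\#)^{-1})$ converge strongly on $Z$. We call $D$ a
\emph{dislocation set} if any two gauges that are not decoupled are equivalent
on some subsequence.
\end{defn}

In \cite{ST} the set $D$ lies in a group of isometries $D_0$ such that
\begin{equation}\label{eq:group}
(g_k)\subset D_0,\ g_k\not\wto0\ \Longrightarrow\
(g_k),\,(g_k^{-1})\text{ converge strongly on a subsequence,}
\end{equation}
where $g_k\wto0$ means that $g_kx\wto0$ for all $x$. In a reflexive space
every such $D$ is a dislocation set (Appendix B). \emph{From now on $D$ is a
dislocation set.}

A sequence $r$ is \emph{$D$-weakly null} if $h_k^{-1}r_k\wto0$ for every gauge
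$h$, and \emph{$D$-$\Delta$-null} if $h_k^{-1}r_k\dto0$ for every gauge $h$. A
continuous imbedding $X\hookrightarrow Y$ is \emph{cocompact} if $D$-weakly
null sequences tend to zero in the norm of $Y$.

\begin{defn}
A bounded sequence $u$ \emph{admits a profile decomposition} if \eqref{eq:pd}
holds on a subsequence, where $g^{(1)}=I,g^{(2)},\dots$ is a finite or
countable family of pairwise decoupled gauges, the series converges
unconditionally in $\ell^\infty(X)$, and $r$ is $D$-weakly null. It
\emph{admits a $\Delta$-profile decomposition} if the same holds with a
$D$-$\Delta$-null remainder $r$.
\end{defn}

These are Definitions 2.5 and 5.2 of \cite{ST}. We read the word
``absolutely'' in the second one as ``unconditionally'', as in the proof given
there; the norms of the profiles need not be summable even in $\ell^2$.

Given pairwise decoupled gauges $g^{(n)}$, vectors $w^{(n)}\in X$ and a finite
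set $F$ of indices, we call the sequence
\[
c^F=\sum_{n\in F}g^{(n)}w^{(n)}
\]
a \emph{cluster}. It has the profile $w^{(n)}$ along $g^{(n)}$ for $n\in F$.

\begin{defn}
We consider the following conditions on the pair $(X,D)$.
\begin{itemize}
\item[(B)] There is a constant $B$ such that $\nn{c^F}\le B\nn{u}$ for every
cluster $c^F$ and every bounded sequence $u$ that has the profile $w^{(n)}$
along $g^{(n)}$ for all $n\in F$.
\item[(U)] There is a constant $U$ such that $\nn{c^{F'}}\le U\nn{c^F}$ for
every cluster $c^F$ and every $F'\subset F$.
\item[(C)] There do not exist pairwise decoupled gauges $g^{(n)}$, vectors
$w^{(n)}$ and disjoint finite sets $F_j$, $j\in\N$, such that
\begin{equation}\label{eq:c0}
\liminf_{k\to\infty}\|c_k^{F_j}\|\ge1\ \text{ for all }j,\qquad
\sup_{S\subset\N\text{ finite}}\nn{\textstyle\sum_{j\in S}c^{F_j}}<\infty.
\end{equation}
\end{itemize}
\end{defn}

Thus (B) is the inequality \eqref{eq:bessel}, (U) is a special case of (B),
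and (C) forbids mutually decoupled clusters to behave like the basis of $c_0$.
Our main result is the following.

\begin{thm}\label{thm:main}
Every bounded sequence in $X$ admits a profile decomposition if and only if
\textup{(B)} and \textup{(C)} hold.

If $X$ has cotype $q<\infty$ with constant $C_q$, then \textup{(C)} holds, so
that \textup{(B)} alone is necessary and sufficient. In this case the
decomposition satisfies
\begin{equation}\label{eq:lq}
\nn{r}\le(1+B)\nn{u},\qquad
\Big(\sum_n\|w^{(n)}\|^q\Big)^{1/q}\le2BC_q\nn{u}.
\end{equation}
\end{thm}

Decompositions in a dual space were obtained in \cite[Theorem 2.10]{ST} under
Opial's condition. Theorem \ref{thm:main} gives a duality statement without
it.

\begin{cor}\label{cor:dual}
Let $X$ be superreflexive. All bounded sequences in $X$ admit profile
decompositions relative to $D$ if and only if all bounded sequences in $X^*$
admit profile decompositions relative to $D^\#$.
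\end{cor}

As in \cite{ST}, we say that $X$ satisfies \emph{Opial's condition} if
$x_k\wto x$ implies $\liminf\|x_k-x\|\le\liminf\|x_k-y\|$ for all $y\in X$.
The condition is \emph{strict} if the inequality is strict for $y\ne x$. The
hypothesis \cite[(5.4)]{ST}, used there for $\Delta$-profile decompositions,
implies that for bounded sequences $(x_k)$
\begin{equation}\label{eq:stab}
x_k\dto0,\quad w\in X,\quad g,h\text{ decoupled}\quad\Longrightarrow\quad
x_k+g_k^{-1}h_kw\dto0.
\end{equation}
Let $\delta$ be the modulus of convexity of $X$. For $t\in[0,1]$ put
\[
\theta(t)=\inf\big\{\nn{x}-\nn{x-w}:\ x_k\wto w,\ \|w\|=t,\ \nn{x}\le1\big\}.
\]
This is a variant of the Opial modulus of Lin, Tan and Xu \cite{LTX}.

\begin{thm}\label{thm:opial}
\textup{(a)} Let $X$ satisfy Opial's condition. If $X$ has finite cotype, or
merely satisfies \textup{(C)}, then every bounded sequence admits a profile
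decomposition. If $\nn{u}\le1$, then
\begin{equation}\label{eq:energy}
\nn{r}+\sum_n\theta(\|w^{(n)}\|)\le\nn{u},
\end{equation}
and $\theta\ge\delta$ on $[0,1]$.

\textup{(b)} Let $X$ be reflexive and let \eqref{eq:stab} hold. If $X$ has
finite cotype, or merely satisfies \textup{(C)}, then every bounded sequence
admits a $\Delta$-profile decomposition in which
$(g_k^{(n)})^{-1}u_k\dto w^{(n)}$. If $X$ is uniformly convex and
$\|u_k\|\le1$, then \eqref{eq:energy} holds with $\delta$ in place of
$\theta$.

\textup{(c)} Let $Z$ be separable and let $X$ satisfy the strict Opial
condition. Then, with no other assumption on $X$, every bounded sequence has a
subsequence $u$ with profiles $w^{(n)}$ along pairwise decoupled gauges
$g^{(n)}$ such that the remainders $r^M=u-\sum_{n\le M}g^{(n)}w^{(n)}$ satisfy
$\nn{r^M}\le\nn{u}$ and
\begin{equation}\label{eq:two}
\lim_{M\to\infty}\limsup_{k\to\infty}\,\sup_{g\in D}
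|\langle\phi,g^{-1}r_k^M\rangle|=0,\qquad
\lim_{M\to\infty}\limsup_{k\to\infty}\|r_k^M\|_Y=0
\end{equation}
for every $\phi\in Z$ and every cocompact imbedding $X\hookrightarrow Y$.
\end{thm}

\begin{rem}
Uniformly convex spaces are reflexive and have finite cotype, so parts (a) and
(b) contain Theorems 2.6 and 5.5 of \cite{ST}. The function $\theta$ is the
largest one for which \eqref{eq:energy} holds for all $D$, as the case
$D=\{I\}$ shows. In $\ell^p$, $1\le p<\infty$, where $\ell^1=c_0^*$, the
identity $\nn{x}^p=\nn{x-w}^p+\|w\|^p$ for $x_k\wto w$ gives
$\theta(t)=1-(1-t^p)^{1/p}\ge t^p/p$. By comparison, $\delta(t)$ is of order
$t^2$ for $1<p<2$ and vanishes for $p=1$.
\end{rem}

The next theorem shows that neither hypothesis of Theorem \ref{thm:opial}(a)
can be dropped, and that \eqref{eq:stab} cannot be dropped from part (b).

\begin{thm}\label{thm:counter}
\textup{(a)} Let $1<p<\infty$, $p\ne2$. The group of multiplications by Walsh
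functions on $L^p(0,1)$ satisfies \eqref{eq:group}, but some bounded sequence
admits neither a profile decomposition nor a $\Delta$-profile decomposition.
No equivalent norm invariant under this group satisfies Opial's condition.

\textup{(b)} There exist a countable group $G$ and a reflexive space
$X\subset c_0(G)$ with the following properties. The left translations form a
group of isometries of $X$ satisfying \eqref{eq:group}, the imbedding
$X\hookrightarrow c_0(G)$ is cocompact, and some bounded sequence $u$ in $X$
satisfies
\begin{equation}\label{eq:far}
\liminf_{k\to\infty}\|u_k-t_k\|_{c_0(G)}\ge\tfrac12
\end{equation}
for every finite sum $t$ of elementary concentrations. Any one of the
following can be arranged:
\begin{itemize}
\item[(i)] $G=\Z$, and $X$ is uniformly convex and uniformly smooth;
\item[(ii)] $X$ is uniformly convex, uniformly smooth and isomorphic to
$\ell^2$;
\item[(iii)] $G=\Z$, and $X$ satisfies Opial's condition.
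\end{itemize}
\end{thm}

\begin{rem}
Inequality \eqref{eq:far} excludes profile decompositions even in the
two-index form \eqref{eq:two}. Part (a) settles a point raised in
\cite[Remark 3.20]{ST}: van Dulst's renorming \cite{VD}, which gives every
separable space a norm with Opial's condition, cannot in general be made
invariant under a given group.
\end{rem}

It remains to say what is true in the absence of (B). Call a bounded sequence
\emph{concentrated} if it is a limit, with respect to $\nn{\cdot}$, of clusters
built on one finite or countable family $g^{(1)}=I,g^{(2)},\dots$ of pairwise
decoupled gauges. The sum in \eqref{eq:pd} is concentrated. A general
concentrated sequence is related to such sums as a function in $L^p$ is to
unconditionally convergent Fourier series.

\begin{thm}\label{thm:uc}
\textup{(a)} Let $X$ be uniformly convex and let $J:X^*\to X$ be the duality
map. Every bounded sequence has a subsequence of the form
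\[
u_k=J\sigma_k+r_k,
\]
where $\sigma$ is concentrated in $X^*$ relative to $D^\#$ and $r$ is
$D$-weakly null. In particular $\|u_k-J\sigma_k\|_Y\to0$ for every cocompact
imbedding $X\hookrightarrow Y$.

\textup{(b)} Let $X$ be superreflexive. Every bounded sequence has a
subsequence of the form $u=s+r$, where $s$ is concentrated and $r$ is
$D$-$\Delta$-null.

\textup{(c)} If $X$ is superreflexive and \textup{(U)} holds, then every
bounded sequence admits a $\Delta$-profile decomposition. If $X$ is uniformly
smooth, \textup{(U)} is also necessary for this.
\end{thm}

In part (c), unlike in Theorem \ref{thm:opial}(b), we do not assert that
$w^{(n)}$ is a $\Delta$-limit of $(g_k^{(n)})^{-1}u_k$. We do not know whether
(U) remains necessary without uniform smoothness.

\section{Gauges, profiles and clusters}

\subsection{Basic properties}

Decoupling and equivalence are preserved when we pass to a subsequence or
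change finitely many terms. A gauge given on a subsequence is extended by $I$
when necessary. Equivalence is an equivalence relation, and equivalent gauges
are not decoupled, because a strong limit of isometries is an isometry. Since
$D$ is a dislocation set, it follows that decoupling is symmetric. By a
diagonal argument, \emph{for any countable family of gauges there is a
subsequence on which each two of them are either equivalent or decoupled}.

If $X$ is reflexive, the identity
$\langle a_k^\#\phi,x\rangle=\langle\phi,a_k^{-1}x\rangle$ shows that
$g^\#,h^\#$ are decoupled exactly when $g,h$ are. The same is true of
equivalence by definition. Hence $D^\#$ is a dislocation set on $X^*$.

\begin{lem}\label{lem:basic}
\textup{(i)} Let $g,h$ be equivalent and $a=\lim g_k^{-1}h_k$. Then
$\nn{hv-g(av)}=0$ for all $v\in X$. If $u$ is bounded and $h_k^{-1}u_k\wto v$,
then $g_k^{-1}u_k\wto av$. The same holds for $\Delta$-convergence.

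\textup{(ii)} Let $\nn{u-u^j}\to0$. If $u^j$ has the profile $w^j$ along $g$,
then $(w^j)$ converges in norm, and its limit is the profile of $u$ along $g$.
If $g_k^{-1}u_k^j\dto0$ for every $j$, then $g_k^{-1}u_k\dto0$.
\end{lem}

\begin{proof}
(i) Put $a_k=g_k^{-1}h_k$ and $x_k=h_k^{-1}u_k$. We have
$\|h_kv-g_kav\|=\|a_kv-av\|\to0$. If $x_k\wto v$, then
$\langle\phi,a_k(x_k-v)\rangle=\langle(a_k^\#)^{-1}\phi,x_k-v\rangle\to0$ for
$\phi\in Z$, since $(a_k^\#)^{-1}\phi$ converges in norm. For
$\Delta$-convergence, note that $a$ is onto, with inverse $\lim a_k^{-1}$, and
that $\|a_kx_k-ay\|=\|x_k-y\|+o(1)$ for every $y$.

(ii) By weak lower semicontinuity, $\|w^i-w^j\|\le\nn{u^i-u^j}$. The rest
follows from the triangle inequality.
\end{proof}

In particular, if a series $\sum_ng^{(n)}w^{(n)}$ with pairwise decoupled
gauges converges in $\ell^\infty(X)$, then its sum has the profile $w^{(n)}$
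along $g^{(n)}$, and the profile zero along any gauge decoupled from all the
$g^{(n)}$.

\subsection{Extraction and summation}

The next lemma is the usual exhaustion argument of the subject, cf.
\cite{Sol,Ger,SchT,Oku}.

\begin{lem}\label{lem:extract}
Let $\leadsto$ stand for weak convergence or, if $X$ is reflexive, for
$\Delta$-convergence. Let $\pi\le\|\cdot\|$ be a norm on $X$. Every bounded
sequence has a subsequence $u$ for which there are finitely or countably many
pairwise decoupled gauges $g^{(1)}=I,g^{(2)},\dots$ and vectors $w^{(n)}$ such
that:
\begin{itemize}
\item[(i)] $(g_k^{(n)})^{-1}u_k\leadsto w^{(n)}$ for each $n$, and
$\lim_k\|c_k^F\|$ exists for each finite $F$;
\item[(ii)] if, on a further subsequence, a gauge $h$ is decoupled from
$g^{(1)},\dots,g^{(M)}$ and $h_k^{-1}u_k\leadsto v$, then
$\pi(v)\le2\pi(w^{(M+1)})$. Here $w^{(M+1)}=0$ if $g^{(M)}$ is the last gauge.
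\end{itemize}
\end{lem}

\begin{proof}
Choose an infinite set $K_1\subset\N$ on which $u_k\leadsto w^{(1)}$; for
$\Delta$-convergence see (A4) in Appendix A. Given $K_M$ and
$g^{(1)},\dots,g^{(M)}$, let $\mu_M$ be the supremum of $\pi(v)$ over all $v$
that arise as in (ii) on infinite subsets of $K_M$, with $\sup\emptyset=0$.
Then $\mu_M\le2\sup_k\|u_k\|$. If $\mu_M=0$, stop. Otherwise choose such a $v$
with $\pi(v)\ge\mu_M/2$, and denote this vector, its gauge and its index set by
$w^{(M+1)}$, $g^{(M+1)}$ and $K_{M+1}$. Finally take a subsequence that lies
eventually in every $K_M$ and on which the countably many sequences
$(\|c_k^F\|)_k$ converge.
\end{proof}

Convergence of the series will be derived from the Cauchy condition
\begin{equation}\label{eq:cauchy}
\lim_{M\to\infty}\sup\big\{\nn{c^F}:\ F\subset(M,\infty)\text{ finite}\big\}=0.
\end{equation}
Adjusting the gauges to obtain uniform convergence is the idea of the routing
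procedure of \cite{Sol,DS}.

\begin{lem}\label{lem:sum}
Let $g^{(n)}$ be pairwise decoupled gauges and $w^{(n)}\in X$.

\textup{(i)} If \textup{(C)} holds and the limits $\lim_k\|c_k^F\|$ exist and
are bounded independently of $F$, then \eqref{eq:cauchy} holds.

\textup{(ii)} If \eqref{eq:cauchy} holds, then after a change of finitely many
terms in each $g^{(n)}$, $n\ge2$, the series $\sum_ng^{(n)}w^{(n)}$ converges
unconditionally in $\ell^\infty(X)$.
\end{lem}

\begin{proof}
(i) Otherwise there are $\varepsilon>0$ and disjoint finite sets $F_j$,
$j\in\N$, with $\lim_k\|c_k^{F_j}\|\ge\varepsilon$. The vectors
$w^{(n)}/\varepsilon$ then satisfy \eqref{eq:c0}.

(ii) Choose $1\le M_1<M_2<\dots$ such that $\nn{c^F}<2^{-j}$ for all finite
$F\subset(M_j,\infty)$. The block $N_j=\{M_j+1,\dots,M_{j+1}\}$ has finitely
many subsets, so there is $k_j$ such that $\|c_k^F\|\le2^{-j}$ for all
$F\subset N_j$ and $k\ge k_j$. For $n\in N_j$ and $k<k_j$, replace $g_k^{(n)}$
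by $g_{k_j}^{(n)}$. The last inequality now holds for all $k$. Summing over the
blocks gives $\sup_k\|c_k^F\|\le2^{1-j}$ for every finite
$F\subset(M_j,\infty)$.
\end{proof}

\subsection{Uniqueness and uniform boundedness}

\begin{lem}\label{lem:unique}
Let a bounded sequence $u$ have profiles $w^{(n)}$ along pairwise decoupled
gauges $g^{(n)}$. If $u$ admits a profile decomposition, then
\eqref{eq:cauchy} holds on a subsequence. In particular
$\sup_F\nn{c^F}<\infty$ on that subsequence.
\end{lem}

\begin{proof}
Pass to a subsequence on which $u=\sum_mh^{(m)}v^{(m)}+r$ is a profile
decomposition and each $g^{(n)}$ is equivalent to or decoupled from each
$h^{(m)}$. Then $u$ has the profile $v^{(m)}$ along $h^{(m)}$, and the profile
zero along any gauge decoupled from all the $h^{(m)}$. So if $w^{(n)}\ne0$,
then $g^{(n)}$ is equivalent to some $h^{(m(n))}$, and by Lemma
\ref{lem:basic}(i)
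\[
\nn{g^{(n)}w^{(n)}-h^{(m(n))}v^{(m(n))}}=0.
\]
The map $n\mapsto m(n)$ is injective, since no two of the $g^{(n)}$ are
equivalent. Hence \eqref{eq:cauchy} follows from the unconditional convergence
of $\sum_mh^{(m)}v^{(m)}$.
\end{proof}

\begin{lem}\label{lem:ubp}
If \textup{(B)} fails, then some bounded sequence admits no profile
decomposition. If \textup{(U)} fails, this sequence can be taken to be a limit
in $\ell^\infty(X)$ of finite sums of elementary concentrations.
\end{lem}

\begin{proof}
For each $j\in\N$ there are a bounded sequence $u^j$ and a cluster $c^j$,
formed with profiles of $u^j$, such that $\nn{c^j}>j\nn{u^j}$. If (U) fails, we
take $u^j$ to be a cluster. After scaling and passing to a subsequence,
separately for each $j$, we have
\[
\|u_k^j\|\le1,\qquad\|c_k^j\|\ge j\qquad\text{for all }j,k\in\N.
\]
Only countably many gauges occur in the clusters $c^j$. Pass to a subsequence
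in $k$ on which each two of them are equivalent or decoupled, and on which
every $u^j$ has a profile along each of them. Let $g^{(n)}$ be representatives
of the equivalence classes; they are pairwise decoupled.

For $\alpha\in\ell^1$ put $u^\alpha=\sum_j\alpha_ju^j$. By Lemma
\ref{lem:basic}(ii), $u^\alpha$ has a profile $w^{(n)}(\alpha)$ along each
$g^{(n)}$. This profile is linear in $\alpha$ and has norm at most
$\|\alpha\|_1$. As $\ell^1$ is separable, on a further subsequence the limits
\[
P_F(\alpha)=\lim_{k\to\infty}
\Big\|\sum_{n\in F}g_k^{(n)}w^{(n)}(\alpha)\Big\|
\]
exist for all $\alpha$ and all finite $F$. They are continuous seminorms on
$\ell^1$. Let $e_j$ be the unit vectors of $\ell^1$, and let $F_j$ index the
classes of the gauges of $c^j$. By Lemma \ref{lem:basic}(i),
$P_{F_j}(e_j)=\lim_k\|c_k^j\|\ge j$. The Banach--Steinhaus theorem gives an
$\alpha$ with $\sup_FP_F(\alpha)=\infty$. The numbers $P_F(\alpha)$ do not
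change on subsequences, so by Lemma \ref{lem:unique} the sequence $u^\alpha$
admits no profile decomposition.
\end{proof}

\section{Decompositions in terms of weak convergence}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Sufficiency.} Apply Lemma \ref{lem:extract} with weak convergence and
$\pi=\|\cdot\|$. By (B), $\lim_k\|c_k^F\|\le B\nn{u}$ for all finite $F$. By
Lemma \ref{lem:sum} we may assume that $\sum_ng^{(n)}w^{(n)}$ converges
unconditionally in $\ell^\infty(X)$. In particular, either the family is finite
or $\|w^{(n)}\|\to0$. Define $r$ by \eqref{eq:pd}. It has the profile zero
along every $g^{(n)}$.

Let $h$ be a gauge. It suffices to show that every subsequence has a further
subsequence on which $h_k^{-1}r_k\wto0$. Choose it so that $h_k^{-1}u_k\wto v$
for some $v$, and so that $h$ is either equivalent to some $g^{(n)}$ or
decoupled from all of them. In the first case Lemma \ref{lem:basic}(i) applies.
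In the second, $h_k^{-1}r_k\wto v$ and $\|v\|\le2\|w^{(M+1)}\|$ for all $M$, so
$v=0$.

\emph{Necessity.} For (B) this is Lemma \ref{lem:ubp}. Suppose that (C) fails,
and take $g^{(n)}$, $w^{(n)}$, $F_j$ as in \eqref{eq:c0}, discarding the
indices that lie in no $F_j$. Let $L$ be the supremum in \eqref{eq:c0} and
$s^m=c^{F_1}+\dots+c^{F_m}$. If $Z$ is separable, let $X_0=X$. Otherwise $X$ is
reflexive, and we let $X_0$ be the closed linear span of the countably many
vectors $(g_k^{(n)})^{-1}g_k^{(l)}w^{(l)}$. In both cases $X_0$ is weakly
closed and its points are separated by a sequence $(\phi_i)\subset Z$.

Choose $k_1<k_2<\dots$ such that for $k\ge k_m$ we have $\|s_k^m\|\le L+1$ and
\[
|\langle\phi_i,(g_k^{(n)})^{-1}s_k^m-w^{(n)}\rangle|\le1/m
\qquad(i\le m,\ n\in F_1\cup\dots\cup F_m).
\]
Put $u_k=s_k^m$ for $k_m\le k<k_{m+1}$, and $u_k=0$ for $k<k_1$. Then $u$ is
bounded. Every weak subsequential limit of $(g_k^{(n)})^{-1}u_k$ lies in $X_0$
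and agrees with $w^{(n)}$ on all the $\phi_i$. Hence $u$ has the profile
$w^{(n)}$ along $g^{(n)}$ for every $n$. By \eqref{eq:c0}, condition
\eqref{eq:cauchy} fails on every subsequence. By Lemma \ref{lem:unique}, $u$
admits no profile decomposition.

\emph{Finite cotype.} Let $F_1,\dots,F_m$ be disjoint, and suppose that
$\nn{\sum_{j\in S}c^{F_j}}\le L$ for all $S\subset\{1,\dots,m\}$. Then
$\nn{\sum_j\pm c^{F_j}}\le2L$ for every choice of signs, and the cotype
inequality (A1) gives
\[
\Big(\sum_{j=1}^m\liminf_{k\to\infty}\|c_k^{F_j}\|^q\Big)^{1/q}\le2LC_q.
\]
This rules out \eqref{eq:c0}. With $F_j=\{j\}$ and $L=B\nn{u}$ it gives the
second inequality in \eqref{eq:lq}. The first one follows from (B) and the
uniform convergence of the series.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
Both $X$ and $X^*$ have finite cotype. By symmetry it suffices to show that (B)
passes from $(X,D)$ to $(X^*,D^\#)$. Let a bounded sequence $\phi$ in $X^*$
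have profiles $\psi^{(n)}$ along pairwise decoupled gauges $(g^{(n)})^\#$,
$n\in F$, and let $\gamma$ be the corresponding cluster. Choose unit vectors
$u_k\in X$ with $\langle\gamma_k,u_k\rangle=\|\gamma_k\|$. Pass to a
subsequence on which $\|\gamma_k\|$ tends to its upper limit and $u$ has
profiles $w^{(n)}$ along $g^{(n)}$, $n\in F$. Then
\[
\nn{\gamma}=\sum_{n\in F}\langle\psi^{(n)},w^{(n)}\rangle
=\lim_{k\to\infty}\langle\phi_k,c_k^F\rangle\le B\nn{\phi}.\qedhere
\]
\end{proof}

Condition (B) can be checked directly in spaces that fail Opial's condition,
without looking for a special equivalent norm.

\begin{example}
Let $X$ be a reflexive Banach function space on $\R^N$, that is, an order ideal
of measurable functions with a monotone norm, which contains the indicator
functions of balls and imbeds continuously into $L^1_{\mathrm{loc}}$. Suppose
that the norm is invariant under the group $D$ of translations. The norm of a
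reflexive lattice is order continuous, so $C_c(\R^N)$ is dense in $X$. It
follows that \eqref{eq:group} holds, and that two gauges are decoupled exactly
when the distance between their translation vectors tends to infinity.

Let $u$ and $c^F$ be as in (B), let $\rho\ge0$ be a mollifier, and let
$\chi\in C_c(\R^N)$, $0\le\chi\le1$. For large $k$ the functions
$g_k^{(n)}\chi$, $n\in F$, have disjoint supports, so
\[
\Big\|\sum_{n\in F}g_k^{(n)}\big[\chi\cdot(\rho*(g_k^{(n)})^{-1}u_k)\big]\Big\|
\le\|\rho*u_k\|\le\|u_k\|.
\]
The expression in square brackets tends to $\chi\cdot(\rho*w^{(n)})$ uniformly
and has fixed compact support, so it converges in $X$. Letting $\chi$ increase
to $1$ and $\rho$ tend to the Dirac mass, we obtain (B) with $B=1$. Thus every
such space of finite cotype has profile decompositions.
\end{example}

\subsection{Spaces with Opial's condition}

\begin{proof}[Proof of Theorem \ref{thm:opial}\textup{(a)}]
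Apply Opial's condition on a subsequence along which $\|x_k-w\|$ tends to its
upper limit. This gives
\begin{equation}\label{eq:op}
x_k\wto w\quad\Longrightarrow\quad\nn{x-w}\le\nn{x-y}\ \text{ for all }y\in X.
\end{equation}
Let $u$ have profiles $w^{(n)}$ along pairwise decoupled gauges $g^{(n)}$, and
put $r^M=u-\sum_{n\le M}g^{(n)}w^{(n)}$, $r^0=u$. The sequence
$x_k=(g_k^{(M)})^{-1}r_k^{M-1}$ converges weakly to $w^{(M)}$, and
$\nn{x}=\nn{r^{M-1}}$, $\nn{x-w^{(M)}}=\nn{r^M}$. By \eqref{eq:op},
\begin{equation}\label{eq:mono}
\nn{r^M}\le\nn{r^{M-1}}\le\dots\le\nn{u}.
\end{equation}
Hence (B) holds with $B=2$, and Theorem \ref{thm:main} gives the decomposition.
If $\nn{u}\le1$, the definition of $\theta$, applied to the same sequence $x$,
gives $\nn{r^M}+\theta(\|w^{(M)}\|)\le\nn{r^{M-1}}$. Summing over $M$ and using
$\nn{r^M-r}\to0$, we obtain \eqref{eq:energy}.

Finally let $x_k\wto w$ with $\|w\|=t>0$ and $b=\nn{x}\le1$. Then $t\le b$ and
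$\nn{x-w}\le b$. For $\lambda>b$, \eqref{eq:op} and (A2) give
\[
\nn{x-w}\le\nn{x-\tfrac12w}\le\lambda-\lambda\,\delta(t/\lambda).
\]
Letting $\lambda\to b$, we find $b-\nn{x-w}\ge b\,\delta(t/b)\ge\delta(t)$.
Thus $\theta\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opial}\textup{(c)}]
Let $(\phi_i)$ be dense in the unit ball of $Z$. The norm
$\pi(x)=\sum_{i\ge1}2^{-i}|\langle\phi_i,x\rangle|$ metrizes weak convergence
on bounded sets. Apply Lemma \ref{lem:extract} with this norm and weak
convergence, and pass to a subsequence on which all the limits
$b_M=\lim_k\|r_k^M\|$ exist. By \eqref{eq:mono}, $b_M\le\nn{u}$ and $b_M$
decreases to some $b\ge0$.

We claim that $\pi(w^{(n)})\to0$ if the family is infinite. Otherwise
$w^{(n)}\wto w\ne0$ along a subsequence of indices $n$. For fixed $n$ put
$y_k^n=(g_k^{(n)})^{-1}r_k^n$. As $k\to\infty$,
\[
y_k^n\wto0,\qquad\|y_k^n+w^{(n)}\|\to b_{n-1},\qquad
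\liminf_k\|y_k^n+w^{(n)}-w\|\ge b_n,
\]
the last by Opial's condition. If $k_n$ is large enough, the vectors
$x_n=y_{k_n}^n+w^{(n)}$ therefore satisfy, along the chosen indices,
\[
x_n\wto w,\qquad\lim\|x_n\|=b\le\liminf\|x_n-w\|.
\]
This contradicts the strict Opial condition and proves the claim.

Next we show that
\begin{equation}\label{eq:small}
\limsup_{k\to\infty}\,\sup_{g\in D}\pi(g^{-1}r_k^M)\le2\pi(w^{(M+1)}).
\end{equation}
There are a gauge $h$ and a subsequence on which $h_k^{-1}r_k^M\wto v$, where
$\pi(v)$ equals the left side. We may assume that $h$ is equivalent to one of
$g^{(1)},\dots,g^{(M)}$ or decoupled from all of them. In the first case $v=0$
by Lemma \ref{lem:basic}(i). In the second, $h_k^{-1}u_k\wto v$ and Lemma
\ref{lem:extract}(ii) applies.

By the claim and \eqref{eq:small}, if $M_j\to\infty$ and each $k_j$ is large
enough, the sequence $(r_{k_j}^{M_j})_j$ is bounded and $D$-weakly null. If one
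of the relations \eqref{eq:two} failed, we could choose such $M_j$ and $k_j$
with $\sup_g|\langle\phi,g^{-1}r_{k_j}^{M_j}\rangle|$, respectively
$\|r_{k_j}^{M_j}\|_Y$, bounded away from zero. This is impossible.
\end{proof}

\section{Decompositions in terms of $\Delta$-convergence}

The argument of Section 4 needs neither linearity nor uniqueness of limits once
\eqref{eq:stab} is available.

\begin{proof}[Proof of Theorem \ref{thm:opial}\textup{(b)}]
Apply Lemma \ref{lem:extract} with $\Delta$-convergence and $\pi=\|\cdot\|$.
Let $F$ be finite and $m\in F$. Starting from
$(g_k^{(m)})^{-1}u_k-w^{(m)}\dto0$ and using \eqref{eq:stab} once for each
other element of $F$, we get
\begin{equation}\label{eq:dnull}
(g_k^{(m)})^{-1}(u_k-c_k^F)\dto0.
\end{equation}
The definition of $\Delta$-convergence with $y=-w^{(m)}$ now gives
$\nn{u-c^F}\le\nn{u-c^{F\setminus\{m\}}}$. By induction
$\nn{u-c^F}\le\nn{u}$, so $\nn{c^F}\le2\nn{u}$. By Lemma \ref{lem:sum} we may
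assume that $\sum_ng^{(n)}w^{(n)}$ converges unconditionally in
$\ell^\infty(X)$. Define $r$ by \eqref{eq:pd}. By \eqref{eq:dnull} and Lemma
\ref{lem:basic}(ii), $(g_k^{(m)})^{-1}r_k\dto0$ for every $m$.

Let $h$ be a gauge. It again suffices to show that every subsequence has a
further subsequence on which $h_k^{-1}r_k\dto0$. By (A4) we can choose it so
that $h_k^{-1}u_k\dto v$ for some $v$, and so that $h$ is equivalent to some
$g^{(m)}$ or decoupled from all of them. The first case is covered by Lemma
\ref{lem:basic}(i). In the second, $v=0$ by Lemma \ref{lem:extract}(ii). Then
$h_k^{-1}(u_k-c_k^F)\dto0$ for every finite $F$ by \eqref{eq:stab}, and
$h_k^{-1}r_k\dto0$ by Lemma \ref{lem:basic}(ii).

Now let $X$ be uniformly convex and $\|u_k\|\le1$. By \cite[Lemma 3.7]{ST}, if
$\|x_k\|\le1$ and $x_k\dto w$, then $\|w\|<2$ and
$\|x_k-w\|+\delta(\|w\|)\le\|x_k\|$ for large $k$. Put
$r^M=u-\sum_{n\le M}g^{(n)}w^{(n)}$. By \eqref{eq:dnull},
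$(g_k^{(M)})^{-1}r_k^{M-1}\dto w^{(M)}$. Induction on $M$ gives
$\|r_k^M\|+\sum_{n\le M}\delta(\|w^{(n)}\|)\le\|u_k\|$ for large $k$. It
remains to let $k\to\infty$ and then $M\to\infty$.
\end{proof}

\section{Decompositions in general uniformly convex spaces}

Without (B) or \eqref{eq:stab} there is no control over the result of removing
concentrations one at a time. We remove all of them at once, by minimizing a
convex functional.

\begin{lem}\label{lem:min}
Let $E$ be a superreflexive space with a dislocation set. Let $f_k:E\to\R$ be
convex functions that are Lipschitz on bounded sets uniformly in $k$, with
$\sup_k|f_k(0)|<\infty$ and $\inf_kf_k(x)\to\infty$ as $\|x\|\to\infty$. Then,
on a subsequence, there is a concentrated sequence $s$ such that
\begin{equation}\label{eq:min}
f_k(s_k)\le f_k(s_k+h_kv)+o(1)\qquad\text{for every gauge $h$ and every }v\in E.
\end{equation}
\end{lem}

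\begin{proof}
Let $\mathcal T$ be the vector space of finite sums of elementary
concentrations. For an infinite set $K\subset\N$ put
\[
m(K)=\inf_{t\in\mathcal T}\liminf_{k\in K}f_k(t_k).
\]
This number is finite and does not decrease when $K$ is replaced by a subset.
Starting from $K_1=\N$, choose $t^j\in\mathcal T$ and infinite sets
$K_{j+1}\subset K_j$ such that $\lim_{k\in K_{j+1}}f_k(t_k^j)$ exists and is
less than $m(K_j)+1/j$. Let $K$ be a diagonal set and $m=m(K)$, so that
$m\ge m(K_j)$ for all $j$. On $K$, and on every infinite subset of $K$,
\begin{equation}\label{eq:m}
\liminf_kf_k(t_k)\ge m\quad(t\in\mathcal T),\qquad
\lim_kf_k(t_k^j)<m+1/j\quad(j\in\N).
\end{equation}

Pass to a subsequence on which $I$ and the gauges occurring in the $t^j$ are
pairwise equivalent or decoupled. Choose representatives
$g^{(1)}=I,g^{(2)},\dots$ of the classes. By Lemma \ref{lem:basic}(i) we may
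assume that every $t^j$ is a cluster built on the $g^{(n)}$.

Pass to a further subsequence on which $\|t_k\|$ and $f_k(t_k)$ converge for
every rational linear combination $t$ of the $t^j$. They then converge for
every $t$ in the closed linear span $V$ of the $t^j$ in the Banach space
$\ell^\infty(E)/c_0(E)$, whose norm is $\nn{\cdot}$. Hence $V$ is isometric to
a closed subspace of an ultrapower of $E$, and so is reflexive. The function
$f(t)=\lim_kf_k(t_k)$ is convex, continuous and coercive on $V$. It attains its
minimum at some $s$, which is concentrated. By \eqref{eq:m}, $f(s)\le m$. The
first inequality in \eqref{eq:m} extends to $\nn{\cdot}$-limits of elements of
$\mathcal T$, in particular to $s+hv$. This gives \eqref{eq:min}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uc}]
(a) The space $X^*$ is uniformly smooth. Apply Lemma \ref{lem:min} to
$(X^*,D^\#)$ and $f_k(\phi)=\frac12\|\phi\|^2-\langle\phi,u_k\rangle$, and call
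the resulting sequence $\sigma$. For a gauge $h$ and $\phi\in X^*$, (A3) gives
\[
f_k(\sigma_k+\tau h_k^\#\phi)-f_k(\sigma_k)
=\tau\langle h_k^\#\phi,J\sigma_k-u_k\rangle+o(\tau),\qquad\tau\to0,
\]
uniformly in $k$. By \eqref{eq:min}, the lower limit of the left side as
$k\to\infty$ is non-negative for every $\tau\in\R$. Letting $\tau\to0$ from
both sides, we get $\langle\phi,h_k^{-1}(u_k-J\sigma_k)\rangle\to0$.

(b) Apply Lemma \ref{lem:min} to $(X,D)$ and $f_k(x)=\|u_k-x\|$. For $r=u-s$,
inequality \eqref{eq:min} reads $\|h_k^{-1}r_k\|\le\|h_k^{-1}r_k-v\|+o(1)$.

(c) Assume (U) and write $u=s+r$ as in (b). Let
$t^j=\sum_{n\le M_j}g^{(n)}w^{(n,j)}$ be clusters with $\nn{s-t^j}\to0$, and
put $w^{(n,j)}=0$ for $n>M_j$. By Lemma \ref{lem:basic}(ii), $w^{(n,j)}$
converges in norm to some $w^{(n)}$ as $j\to\infty$. Apply (U) to the cluster
$t^i-t^j$ and let $i\to\infty$. For every finite $F$ we obtain
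\[
\nn{\textstyle\sum_{n\in F}g^{(n)}(w^{(n)}-w^{(n,j)})}\le U\nn{s-t^j}.
\]
Taking $F\subset(M_j,\infty)$ gives \eqref{eq:cauchy}. Taking
$F=\{1,\dots,M\}$ with $M\ge M_j$ gives $\nn{s-c^F}\le(1+U)\nn{s-t^j}$. After
the adjustment of Lemma \ref{lem:sum}(ii), the series $\sum_ng^{(n)}w^{(n)}$
converges unconditionally in $\ell^\infty(X)$, and its sum differs from $s$ by
a sequence that tends to zero in norm. Adding this difference to $r$ leaves $r$
$D$-$\Delta$-null.

Conversely, let $X$ be uniformly smooth, with duality map $J_X:X\to X^*$, and
let (U) fail. Take the sequence $u$ given by Lemma \ref{lem:ubp}, and suppose
that it has a $\Delta$-profile decomposition with remainder $r$. For every
gauge $h$, $v\in X$ and $\tau\in\R$ we have
$\|r_k\|^2\le\|r_k+\tau h_kv\|^2+o(1)$. As in (a), this implies
$\langle J_Xr_k,h_kv\rangle\to0$. But $r$, like $u$, is a limit in
$\ell^\infty(X)$ of finite sums of elementary concentrations. Therefore
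$\|r_k\|^2=\langle J_Xr_k,r_k\rangle\to0$. So the $\Delta$-profile
decomposition is a profile decomposition, contrary to the choice of $u$.
\end{proof}

\section{Spaces without profile decompositions}

This section contains the proof of Theorem \ref{thm:counter}.

\subsection{Walsh multipliers on $L^p$}

Let $\varepsilon_1,\varepsilon_2,\dots$ be the Rademacher functions, and let
$W_A=\prod_{i\in A}\varepsilon_i$ for finite $A\subset\N$. A sequence of Walsh
functions either has a constant subsequence or leaves every finite set. In the
second case the corresponding multiplication operators tend weakly to zero, by
the Riemann--Lebesgue lemma. Thus \eqref{eq:group} holds.

Fix $m$. For $A\subset\{1,\dots,m\}$ let $g_k^A$ be multiplication by
$W_{A+k}$. These $2^m$ gauges are pairwise decoupled. For signs
$\eta_A=\pm1$, the norm $\|\sum_A\eta_AW_{A+k}\|_p$ does not depend on $k$. If
(U) held, then, taking constant functions as profiles, we would have
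\[
\Big\|\sum_A\eta_AW_A\Big\|_p\le2U\Big\|\sum_A\eta'_AW_A\Big\|_p
\]
for any two choices of signs. By Khintchine's inequality all these norms would
be comparable to $2^{m/2}$, with constants independent of $m$. However,
\[
\Big\|\sum_AW_A\Big\|_p=\Big\|\prod_{i=1}^m(1+\varepsilon_i)\Big\|_p
=2^{m(1-1/p)}.
\]
So (U) fails for $p\ne2$. The sequence given by Lemma \ref{lem:ubp} admits no
profile decomposition, and by the proof of Theorem \ref{thm:uc}(c) it admits no
$\Delta$-profile decomposition. An equivalent invariant norm with Opial's
condition would give (B) by \eqref{eq:mono}, and hence (U). This proves
part (a).

\subsection{Spaces of functions on a group}

Part (b) rests on the following observation.

\begin{lem}\label{lem:c0}
Let $G$ be a countable group, and let $X$ be a reflexive space, continuously
imbedded into $c_0(G)$, on which left translations act isometrically. Then
\eqref{eq:group} holds and the imbedding is cocompact. If
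\begin{equation}\label{eq:level}
\#\{x\in G:\ u_k(x)\ge\tfrac12\}\to\infty,
\end{equation}
then \eqref{eq:far} holds for every finite sum $t$ of elementary
concentrations.
\end{lem}

\begin{proof}
By reflexivity, a bounded sequence in $X$ converges weakly if and only if it
converges pointwise on $G$. A sequence $(g_k)\subset G$ with no constant
subsequence leaves every finite set, so $g_kw\to0$ pointwise for each
$w\in X\subset c_0(G)$. This gives \eqref{eq:group}. If $r$ is $D$-weakly null,
then $r_k(g_k)\to0$ for every sequence $(g_k)\subset G$, which gives
cocompactness. Finally, for $\varepsilon>0$ the number of points at which
$|t_k|>\varepsilon$ is bounded independently of $k$. By \eqref{eq:level},
$\|u_k-t_k\|_{c_0(G)}\ge\frac12-\varepsilon$ for large $k$.
\end{proof}

It remains to construct, in each of the cases (i)--(iii), such a space
containing a bounded sequence with property \eqref{eq:level}. The phenomenon is
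akin to the failure of the Blum--Hanson property found by M\"uller and Tomilov
\cite{MT}, but we do not use their construction.

\subsection{Case (i): shifts on a uniformly convex space}

We use generalized Riesz products and complex interpolation. Let
$\Phi_n(x)=\sum_{|j|<n}(1-|j|/n)e^{ijx}\ge0$ be the Fej\'er kernels. Choose
positive integers with $\lambda_{n+1}>2\sum_{m\le n}m\lambda_m$. Then every
integer has at most one representation as a finite sum $\sum_nj_n\lambda_n$
with $|j_n|<n$. Hence, for numbers $\tau_n\in[0,1]$, the partial products of
\[
\prod_{n\ge1}\big(1-\tau_n+\tau_n\Phi_n(\lambda_nx)\big)
\]
are probability densities on the circle, and they converge weak$^*$ to a
probability measure. Its Fourier coefficient at $\sum_nj_n\lambda_n$ is
$\prod_{n:\,j_n\ne0}\tau_n(1-|j_n|/n)$, and its other coefficients vanish.

For $l\ge1$ let $\mu_l$ be the measure obtained with all $\tau_n=2^{-l}$. Let
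$\nu_{k,l}$ be the measure obtained with $\tau_k=1$ and $\tau_n=2^{-l}$ for
$n\ne k$. Define $u_k:\Z\to\R$ by $u_k(j\lambda_k)=1-|j|/k$ for $|j|<k$, and
$u_k=0$ elsewhere. Then \eqref{eq:level} holds, and
\begin{equation}\label{eq:sup}
\|\widehat{\nu_{k,l}}-u_k\|_\infty\le2^{-l}.
\end{equation}

Put $\mu=\sum_{l\ge1}2^{-l}\mu_l$. Let $H$ be the complex Hilbert space of
sequences $\widehat{f\mu}$, $f\in L^2(\mu)$, with the norm $\|f\|_{L^2(\mu)}$.
It imbeds contractively into $\ell^\infty(\Z)$, and the shifts act on it
unitarily. Since $\Phi_k\le2^l(1-2^{-l}+2^{-l}\Phi_k)$, we have
$\nu_{k,l}\le2^l\mu_l\le4^l\mu$. Thus $\nu_{k,l}=f\mu$ with $0\le f\le4^l$ and
$\int f\,d\mu=1$, and so
\begin{equation}\label{eq:H}
\|\widehat{\nu_{k,l}}\|_H\le2^l.
\end{equation}

Let $E=[\ell^\infty,H]_{1/3}$ be the complex interpolation space. It imbeds
continuously into $\ell^\infty$, the shifts act on it isometrically, and
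$\|v\|_E\le\|v\|_\infty^{2/3}\|v\|_H^{1/3}$ for $v\in H$. By (A5) it is
uniformly convex. From \eqref{eq:sup} and \eqref{eq:H},
\[
\|\widehat{\nu_{k,1}}\|_E\le2,\qquad
\|\widehat{\nu_{k,l+1}}-\widehat{\nu_{k,l}}\|_E
\le(2\cdot2^{-l})^{2/3}(3\cdot2^l)^{1/3}\le3\cdot2^{-l/3}.
\]
Hence $\widehat{\nu_{k,l}}$ converges in $E$ as $l\to\infty$. By \eqref{eq:sup}
the limit is $u_k$, and $\sup_k\|u_k\|_E<\infty$.

Let $X$ consist of the real-valued elements of $E\cap c_0(\Z)$. This is a
closed, shift-invariant real subspace of $E$ containing all the $u_k$. By (A6)
it has an equivalent shift-invariant norm that is uniformly convex and
uniformly smooth.

\subsection{Case (ii): a renorming of Hilbert space}

Here we use the device of moving the root of a tree, known from the
construction of uniformly bounded representations of free groups
\cite{PS}, \cite[Chapter 2]{Pis}.

Let $G=G_2*G_3*\cdots$ be the free product of the cyclic groups $G_k$ of order
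$k$, with identity $e$. Let $L$ be the set of all left cosets $gG_k$, $g\in G$,
$k\ge2$. Join $x\in G$ to $\ell\in L$ when $x\in\ell$. By the normal form
theorem for free products, this graph on $G\sqcup L$ is a tree. The group $G$
acts on it by left multiplication.

For distinct $o,x\in G$ let $\ell_o(x)\in L$ be the neighbour of $x$ on the
path from $x$ to $o$. For $b\in\ell^2(L)$ define a function $T_ob$ on $G$ by
\[
(T_ob)(x)=b(\ell_o(x))\quad(x\ne o),\qquad(T_ob)(o)=0.
\]
Since the cosets are finite, $T_o$ is a contraction from $\ell^2(L)$ into
$c_0(G)$. If $x$ is not on the path from $o$ to $o'$, then
$\ell_o(x)=\ell_{o'}(x)$. On the points of that path, each of the maps $\ell_o$
and $\ell_{o'}$ is injective where it is defined. Therefore
\begin{equation}\label{eq:root}
\|T_ob-T_{o'}b\|_{\ell^2(G)}\le2\|b\|_{\ell^2(L)}.
\end{equation}

Let $X=\{a+T_eb:\ a\in\ell^2(G),\ b\in\ell^2(L)\}$, with the quotient norm from
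$\ell^2(G)\oplus\ell^2(L)$. This is a separable infinite-dimensional Hilbert
space, continuously imbedded into $c_0(G)$. For $g\in G$ we have
$gT_eb=T_g(gb)$, so
\[
g(a+T_eb)=\big[ga+(T_g-T_e)(gb)\big]+T_e(gb).
\]
By \eqref{eq:root}, all translations have norm at most $3$ on $X$. Let
$b_k\in\ell^2(L)$ be the unit vector at the coset $G_k$. Then $u_k=T_eb_k$ is
the indicator function of $G_k\setminus\{e\}$. So $\|u_k\|\le1$ and
\eqref{eq:level} holds. By (A6), $X$ has an equivalent invariant norm that is
uniformly convex and uniformly smooth.

\subsection{Case (iii): a reflexive space with Opial's condition}

Let $\mathcal F$ be the family of finite sets $A\subset\Z$ in which any two
distinct points are at distance at least $\#A$. Subsets of members of
$\mathcal F$ belong to $\mathcal F$. Let $K$ be the set of all
$x:\Z\to[-1,1]$ whose support belongs to $\mathcal F$.

If $x$ is a pointwise limit of elements of $K$, then every finite subset of its
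support belongs to $\mathcal F$. If the support contains two points $a\ne b$,
it therefore has at most $|a-b|$ elements. So $x\in K$ in any case. Thus $K$ is
a bounded and pointwise compact subset of $c_0(\Z)$, and hence is weakly
compact. By Krein's theorem its closed convex hull $W$ is weakly compact too.

Let $X\subset c_0(\Z)$ be the reflexive space built from $W$ in (A7). Both $W$
and the unit ball of $c_0(\Z)$ are mapped into themselves by shifts and by
multiplication by functions of modulus at most $1$. Hence these operators are
contractions of $X$. The indicator functions $u_k$ of $\{k,2k,\dots,k^2\}$ lie
in $K$, so $\|u_k\|\le1$, and they satisfy \eqref{eq:level}.

The truncations of any $x\in X$ are bounded and converge to $x$ pointwise,
hence weakly. So finitely supported sequences are dense in $X$. If $y_k\wto0$
and $w$ is supported in a finite set $A$, then $\|1_Ay_k\|\to0$, and
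\[
\|y_k\|=\|1_{\Z\setminus A}\,(y_k+w)\|+o(1)\le\|y_k+w\|+o(1).
\]
By density, $\|y_k\|\le\|y_k+w\|+o(1)$ for every $w\in X$. This gives Opial's
condition and completes the proof of Theorem \ref{thm:counter}.\hfill$\Box$

\section{Appendix A: facts from the geometry of Banach spaces}

For (A1)--(A3) see \cite[Section 1.e]{LT} and \cite[Appendix A]{BL}.

\smallskip\noindent(A1) A space has \emph{cotype} $q$ with constant $C_q$ if,
for all finite families of vectors, $(\sum_j\|x_j\|^q)^{1/q}$ is at most $C_q$
times the average of $\|\sum_j\pm x_j\|$ over all choices of signs. A space is
\emph{superreflexive} if it has an equivalent uniformly convex norm or,
equivalently, an equivalent uniformly smooth norm. Such a space has finite
cotype, its dual is superreflexive, and its ultrapowers are reflexive.

\smallskip\noindent(A2) The modulus of convexity is
$\delta(t)=\inf\{1-\frac12\|x+y\|:\ \|x\|,\|y\|\le1,\ \|x-y\|\ge t\}$. It is
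continuous on $[0,2)$, and $\delta(t)/t$ is non-decreasing. If
$\|x\|,\|y\|\le\lambda$, then
$\frac12\|x+y\|\le\lambda-\lambda\,\delta(\|x-y\|/\lambda)$.

\smallskip\noindent(A3) The dual of a uniformly convex space is uniformly
smooth. If $E$ is uniformly smooth, its \emph{duality map} $J_E:E\to E^*$ is
determined by $\langle J_Ex,x\rangle=\|x\|^2=\|J_Ex\|^2$, and
\[
\tfrac12\|x+\tau y\|^2-\tfrac12\|x\|^2=\tau\langle J_Ex,y\rangle+o(\tau),
\qquad\tau\to0,
\]
uniformly for $x,y$ in bounded sets. In Theorem \ref{thm:uc}(a), $J=J_{X^*}$.

\smallskip\noindent(A4) In a reflexive space every bounded sequence has a
$\Delta$-convergent subsequence (Lim \cite{Lim}). Indeed, by
\cite[Lemma 15.2]{GK}, whose proof is reproduced in \cite[Appendix B]{ST},
there is a subsequence all of whose subsequences have the same asymptotic
radius $\rho=\inf_y\limsup\|x_k-y\|$. By reflexivity the infimum is attained at
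some $x$. Then $\limsup\|x_k-x\|=\rho\le\liminf\|x_k-y\|$ for every $y$.

\smallskip\noindent(A5) (Cwikel and Reisner \cite{CR}.) If one space of a
compatible couple $(A_0,A_1)$ of Banach spaces is uniformly convex, then so is
the complex interpolation space $[A_0,A_1]_s$ for $0<s<1$.

\smallskip\noindent(A6) (Bader, Furman, Gelander and Monod
\cite[Proposition 2.3]{BFGM}.) A uniformly bounded group of linear operators on
a superreflexive space acts isometrically for some equivalent norm that is both
uniformly convex and uniformly smooth.

\smallskip\noindent(A7) (Davis, Figiel, Johnson and Pe\l czy\'nski
\cite[Lemma 1]{DFJP}.) Let $W$ be a convex, symmetric, weakly compact subset of
a Banach space $Y$ with unit ball $B_Y$. Let $\|\cdot\|_n$ be the Minkowski
functional of $2^nW+2^{-n}B_Y$. Then the space of all $y\in Y$ with finite norm
$(\sum_{n\ge1}\|y\|_n^2)^{1/2}$ is a reflexive Banach space, continuously
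imbedded into $Y$, whose unit ball contains $W$.

\section{Appendix B: groups that satisfy \textup{(\ref{eq:group})}}

\begin{prop}
Let $X$ be reflexive, and let $D\ni I$ be contained in a group of linear
isometries that satisfies \eqref{eq:group}. Then $D$ is a dislocation set.
\end{prop}

\begin{proof}
We use an argument of Megrelishvili \cite{Meg}. Let $g,h$ be gauges that are
not decoupled. By \eqref{eq:group}, on a subsequence $a_k=g_k^{-1}h_k$
converges strongly to a bijective isometry $a$, and $a_k^{-1}\to a^{-1}$
strongly. Hence $a_k^\#\phi\to a^\#\phi$ weakly for every $\phi\in X^*$.

Let $O$ be the orbit of $\phi$ under the group of all bijective linear
isometries of $X^*$. Bounded subsets of a reflexive space are dentable
\cite[Chapter 5]{BL}, so $O$ has non-empty relatively weakly open subsets of
arbitrarily small diameter. The group acts transitively on $O$, by maps that
preserve both distances and the weak topology. Therefore every point of $O$ has
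relative weak neighbourhoods of arbitrarily small diameter. Since $a_k^\#\phi$
and $a^\#\phi$ lie in $O$, it follows that $a_k^\#\phi\to a^\#\phi$ in norm.
The same reasoning applies to the inverses, so $g$ and $h$ are equivalent on
the subsequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} Adimurthi, C. Tintarev, \emph{Defect of compactness in spaces of
bounded variation}, J. Funct. Anal. 271 (2016), 37--48.

\bibitem{BFGM} U. Bader, A. Furman, T. Gelander, N. Monod, \emph{Property (T)
and rigidity for actions on Banach spaces}, Acta Math. 198 (2007), 57--105.

\bibitem{BCK} H. Bahouri, A. Cohen, G. Koch, \emph{A general wavelet-based
profile decomposition in the critical embedding of function spaces},
Confluentes Math. 3 (2011), 387--411.

\bibitem{BL} Y. Benyamini, J. Lindenstrauss, \emph{Geometric Nonlinear
Functional Analysis}, Vol.~1, Amer. Math. Soc., 2000.

\bibitem{CR} M. Cwikel, S. Reisner, \emph{Interpolation of uniformly convex
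Banach spaces}, Proc. Amer. Math. Soc. 84 (1982), 555--559.

\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson, A. Pe\l czy\'nski,
\emph{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974), 311--327.

\bibitem{DS} G. Devillanova, S. Solimini, \emph{Some remarks on profile
decomposition theorems}, Adv. Nonlinear Stud. 16 (2016), 795--805.

\bibitem{DST} G. Devillanova, S. Solimini, C. Tintarev, \emph{Profile
decomposition in metric spaces}, Pure Appl. Funct. Anal. 2 (2017).

\bibitem{VD} D. van Dulst, \emph{Equivalent norms and the fixed point property
for nonexpansive mappings}, J. London Math. Soc. (2) 25 (1982), 139--144.

\bibitem{Ger} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de
l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.

\bibitem{GK} K. Goebel, W. A. Kirk, \emph{Topics in Metric Fixed Point Theory},
Cambridge Univ. Press, 1990.

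\bibitem{Jaf} S. Jaffard, \emph{Analysis of the lack of compactness in the
critical Sobolev embeddings}, J. Funct. Anal. 161 (1999), 384--396.

\bibitem{Lim} T. C. Lim, \emph{Remarks on some fixed point theorems}, Proc.
Amer. Math. Soc. 60 (1976), 179--182.

\bibitem{LTX} P.-K. Lin, K.-K. Tan, H.-K. Xu, \emph{Demiclosedness principle
and asymptotic behavior for asymptotically nonexpansive mappings}, Nonlinear
Anal. 24 (1995), 929--946.

\bibitem{LT} J. Lindenstrauss, L. Tzafriri, \emph{Classical Banach Spaces II},
Springer, 1979.

\bibitem{Meg} M. Megrelishvili, \emph{Operator topologies and reflexive
representability}, in: Nuclear Groups and Lie Groups, Heldermann, 2001,
197--208.

\bibitem{MT} V. M\"uller, Y. Tomilov, \emph{Quasisimilarity of power bounded
operators and Blum--Hanson property}, J. Funct. Anal. 246 (2007), 385--399.

\bibitem{Oku} M. Okumura, \emph{Profile decomposition in Sobolev spaces and
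decomposition of integral functionals I: inhomogeneous case}, arXiv:2109.08176.

\bibitem{Opial} Z. Opial, \emph{Weak convergence of the sequence of successive
approximations for nonexpansive mappings}, Bull. Amer. Math. Soc. 73 (1967),
591--597.

\bibitem{Pis} G. Pisier, \emph{Similarity Problems and Completely Bounded
Maps}, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.

\bibitem{PS} T. Pytlik, R. Szwarc, \emph{An analytic family of uniformly
bounded representations of free groups}, Acta Math. 157 (1986), 287--309.

\bibitem{SchT} I. Schindler, K. Tintarev, \emph{An abstract version of the
concentration compactness principle}, Rev. Mat. Complut. 15 (2002), 417--436.

\bibitem{Sol} S. Solimini, \emph{A note on compactness-type properties with
respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 319--337.

\bibitem{ST} S. Solimini, C. Tintarev, \emph{Concentration analysis in Banach
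spaces}, Commun. Contemp. Math. 18 (2016), 1550038; arXiv:1502.00414.

\bibitem{Tsurvey} C. Tintarev, \emph{Concentration analysis and cocompactness},
arXiv:1309.3431.

\bibitem{Tbook} C. Tintarev, \emph{Concentration Compactness:
Functional-Analytic Theory of Concentration Phenomena}, De Gruyter, 2020.

\end{thebibliography}

\end{document}
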